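\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\bF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\ocM}{\overline{\mathcal M}}
\newcommand{\oM}{\overline M}
\newcommand{\oY}{\overline Y}
\newcommand{\hY}{\widehat Y}
\newcommand{\tS}{\widetilde S}
\newcommand{\sts}{\mathrm{ss}}
\newcommand{\lc}{\mathrm{lc}}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Spec}{Spec}

\swapnumbers
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
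\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remarks}[Theorem]{Remarks}
\newtheorem{Review}[Theorem]{}
\numberwithin{equation}{Theorem}

\begin{document}

\title{The stable pair moduli stack of marked cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the connected component of the moduli stack of stable pairs that contains the cubic surfaces with their $27$ lines. It is a fine moduli space with $676$ irreducible components, one of which is the normal crossing compactification of Hacking, Keel, and Tevelev. The space and its universal family are constructed over $\bZ$.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

We work over $\bZ$, and $k$ denotes an algebraically closed field of any characteristic. Write $Y^n$ for the moduli space of marked del Pezzo surfaces of degree $9-n$. The lines, or $(-1)$-curves, on such a surface $S$ are labelled. If their sum $B$ has normal crossings then $(S,B)$ is a stable pair in the sense of \cite{KSB,Al}, and this condition defines an open subset $Y^n_\times\subset Y^n$.

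Hacking, Keel, and Tevelev \cite[Theorem 1.1]{HKT} proved the following for $n\le5$, and for $n=6$ when $\ch k\ne2$. There is a smooth projective normal crossing compactification $\oY^n_{\sts}$ of $Y^n_k$ over which these pairs extend to a family of stable pairs with stable toric singularities. If $\ch k=0$, the family embeds $\oY^n_{\sts}$ in the coarse space of the moduli stack $\ocM$ of stable pairs. They expected $\oY^n_{\sts}$ to be a fine moduli space and a whole connected component, and reported that this is so for $n=5$ \cite[1.3(3)]{HKT}.

We remove the restriction on the characteristic, and we find the connected component for $n=6$, with its scheme structure. It is a fine moduli space, but it is larger than expected. We also show that the bound $n\le6$ cannot be improved.

As in \cite[\S10]{HKT}, a family of pairs consists of a flat family of surfaces and, for each label, a flat family of curves on it. Our surfaces will be Gorenstein and our curves Cartier. So let $\cM$ be the algebraic stack over $\bZ$ of flat proper families of Gorenstein surfaces with $27$ relative effective Cartier divisors $B_l$ such that $\omega(\sum B_l)$ is relatively ample. In characteristic $0$, the semi log canonical locus of $\cM$ is an open substack of $\ocM$.

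\begin{Definition}
Let $\oY$ be Naruki's compactification \cite{Na} of $Y=Y^6$. We show in Theorem~\ref{naruki} that it is smooth and projective over $\bZ$. Its boundary contains a divisor $D_\alpha$ for each of the $36$ pairs $\pm\alpha$ of roots of $E_6$, and two of these divisors meet iff the roots are orthogonal. For each of the $270$ orthogonal pairs, let $\oY_{\alpha\beta}$ be the blowup of $\oY$ along $D_\alpha\cap D_\beta$. Let $\hY$ be the fibre product over $\oY$ of all the $\oY_{\alpha\beta}$.
\end{Definition}

\begin{Theorem}\label{main}
The universal family over $Y^6_\times$ extends to a family $(\cS,\cB)\to\hY$ of stable pairs with stable toric singularities. The induced map $\hY\to\cM$ is an open immersion of stacks over $\bZ$. If $\ch k=0$, it identifies $\hY_k$ with a connected component of $\ocM$.
\end{Theorem}

\begin{Theorem}\label{components}
The scheme $\hY$ is projective and flat over $\bZ$. Its geometric fibres are reduced and have $676$ irreducible components, all smooth:
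\begin{enumerate}
\item the closure of $Y$;
\item $540$ components of dimension $4$, each a $(\bP^1)^3$-bundle over $\bP^1$;
\item $135$ components isomorphic to $(\bP^1)^6$.
\end{enumerate}
The closure $\oY_{\sts}$ of $Y$ in $\hY$ is smooth over $\bZ$, with relative simple normal crossing boundary. Its fibre over $k$ is $\oY^6_{\sts}$ if $\ch k\ne2$.
\end{Theorem}

\begin{Corollary}\label{cor}
The compactification and the family of \cite[Theorem 1.1]{HKT} for $n=6$ exist over $\bZ$, and in particular in characteristic $2$. In every characteristic $\oY_{\sts}$ is a substack of $\cM$. In characteristic $0$ it is an irreducible component of $\ocM$, but not a connected component. The stack $\cM$ is smooth at a point of $\oY_{\sts}$ iff the point lies over at most two of the $D_\alpha$.
\end{Corollary}

\begin{Theorem}\label{sharp}
Assume $\ch k=0$.
\begin{enumerate}
\item For $n=7,8$, no complete variety birational to $Y^n_k$ carries a family of stable pairs that agrees with the universal family over a dense open subset.
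\item The closure of $Y^7_\times$ in the coarse space of $\ocM$ is singular, and so is its normalization.
\end{enumerate}
\end{Theorem}

\begin{Remarks}\noindent
\begin{enumerate}
\item The extra components have a simple origin. A line joining two nodes of a cubic surface is the limit of four lines. In the stable pair it is replaced by a ruled surface, whose gluing records the ratio $r_{\alpha\beta}$ of the smoothing parameters of the two nodes. With three nodes, a smoothable pair satisfies $r_{\alpha\beta}r_{\beta\gamma}r_{\gamma\alpha}=1$. But the three ruled surfaces can be reglued independently. Extra components caused by regluing were found for nine lines in $\bP^2$ in \cite[\S7]{HKT06}.
\item Subsequent work has concerned the closure of the smooth pairs $(S,cB)$ in characteristic $0$. For $c=\frac19+\varepsilon$, Gallardo, Kerr, and Schaffler \cite{GKS} identified its normalization with Naruki's space, using the family of Naruki and Sekiguchi \cite{NS}. Fang, Schaffler, and Wu \cite{FSW} proved that for this weight the closure is smooth and fine. Schock \cite{Sc} described the normalized closure and its stable pairs for all $c\in(\frac19,1]$. The intermediate surfaces that we use are close to his models for intermediate weights.
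\item In positive characteristic we prove that $\hY$ is projective and open in $\cM$. We make no claim there about separatedness of the stack of all stable pairs.
\end{enumerate}
\end{Remarks}

\begin{Review}\textsc{Outline of the proof.}
In \cite{HKT} the family is derived from a compactification of $Y^7$, and this is where the hypothesis $\ch k\ne2$ enters. We build it directly, by modifications $S\to W\to V$. In \S\ref{secV} we define surfaces $V$ whose $27$ lines are rigid and whose deformations are unobstructed, and we show that Naruki's space is their fine moduli space. In \S\ref{secW} we blow up the quadruple lines to get $W$. Each quadruple line requires one blowup $\oY_{\alpha\beta}$ of the base, and different quadruple lines are disjoint. This is why the fibre product appears. In \S\ref{secS} we separate the remaining double lines and triple points by a variant of Knudsen's stabilization, which does not change the deformation functor. In \S\ref{secopen} we compute the deformations of $W$. Theorem~\ref{sharp} is proved in \S\ref{seclow}.
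\end{Review}

\section{Naruki's Space over $\bZ$: the Family $\cV$}\label{secV}

\begin{Review}\label{lattice}
We recall some facts about the Picard lattice of a cubic surface \cite[Chapters 8, 9]{Do}. Two distinct line classes have product $0$ or $1$, and each class meets ten others. Two classes that meet lie in a unique \emph{triangle}, i.e., a triple of pairwise meeting classes, and the sum of a triangle is $-K$.

For a root $\alpha$ we have $|l\cdot\alpha|\le1$. There are six classes with $l\cdot\alpha=1$. They are pairwise disjoint, and each of them meets five classes orthogonal to $\alpha$. If $\alpha\perp\beta$, there is a unique class $l$ with $l\cdot\alpha=l\cdot\beta=1$, and it is orthogonal to every root orthogonal to $\alpha$ and $\beta$. The Weyl group $W(E_6)$, of order $51840$, is transitive on sets of $\nu$ mutually orthogonal pairs $\pm\alpha$. There are $36$, $270$, $540$, $135$ such sets for $\nu=1,2,3,4$, and none for $\nu>4$.
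\end{Review}

\begin{Review}\label{defs}
The reducible surfaces $X$ below have smooth components. Their singularities are double curves $xy=0$, \emph{triple points} $xyz=0$, and \emph{quadruple points} $xy=zw=0$. The space $T^1(X)$ of first order deformations fits in an exact sequence
$$0\to H^1(\cT^0_X)\to T^1(X)\to H^0(\cT^1_X).$$
The first term consists of the locally trivial deformations. These are obtained by deforming each component together with its double curves, and gluing along the double curves so that the triple and quadruple points match.

A section of $\cT^1_X$ is determined by its restrictions to the double curves. On $C\subset X_1\cap X_2$ it is a section of $N_{C/X_1}\otimes N_{C/X_2}$ twisted by the triple points on $C$, cf.~\cite{Fr}. Call two double curves \emph{linked} if they meet at a triple point or are opposite at a quadruple point. The local equations show that the restrictions to linked curves have the same value at their common point.

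We also use the following fact \cite{Wa}. If $\pi\colon X'\to X$ is proper and $R\pi_*\cO_{X'}=\cO_X$, then any deformation $X'_A$ over an Artin ring $A$ \emph{contracts} to a deformation of $X$, with structure sheaf $\pi_*\cO_{X'_A}$.
\end{Review}

\begin{Definition}
An \emph{expanded cubic} is a surface $V$ over $k$ of one of two types.

\emph{Nodal type.} Let $\tS$ be the minimal resolution of a cubic surface that is smooth or has only $A_1$ singularities, the \emph{nodes}. Glue a quadric $Q=\bP^1\times\bP^1$ along its diagonal to each $(-2)$-curve $E\subset\tS$.

\emph{Planar type.} Start with $P_1\cup P_2\cup P_3=\{xyz=0\}\subset\bP^3$. On each double line mark three points, different from the triple point and not all equal. A point marked twice is called a \emph{node}. At a node on $P_i\cap P_j$, blow up $P_i$ and $P_j$, and glue planes $\Pi$, $\Pi'$ along lines to the two exceptional curves. Glue $\Pi$ to $\Pi'$ along a second line, so as to form a quadruple point, and mark two distinct other points of $\Pi\cap\Pi'$. Finally, at each simple marked point, old or new, blow up the two components through it, and glue a quadric $F=\bP^1\times\bP^1$ along two intersecting rulings to the exceptional curves.

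We call $\tS$, resp.\ the blown up $P_i$, the \emph{principal} components.
\end{Definition}

\begin{Definition}
A \emph{core} is a $(-1)$-curve of $\tS$, resp.\ the strict transform of a line in some $P_i$ joining marked points of its two double lines. A \emph{line} of $V$ is a chain of curves obtained from a core by continuing across each double curve that is reached:
\begin{itemize}
\item into $Q$, along either ruling;
\item into $\Pi$ or $\Pi'$, along the line to either marked point;
\item into $F$, along the ruling transverse to the double curve.
\end{itemize}
A core or a line \emph{passes through} a node if it meets the corresponding $Q$, $\Pi$, or $\Pi'$.
\end{Definition}

A core passes through $j\le2$ nodes, and then it belongs to $2^j$ lines. There are $27$ lines. This is clear for the planar type. For the nodal type it holds because the group generated by reflections in the $(-2)$-curves has exactly one $(-1)$-curve in each orbit of line classes \cite{De}.

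A line $L$ is a Cartier divisor. Its normal bundle has degree $-1$ on the core and $0$ on the other components, so $H^0(N_{L/V})=H^1(N_{L/V})=0$. Thus \emph{each line extends uniquely to any deformation of $V$}.

\begin{Proposition}\label{versal}
An expanded cubic $V$ with $\nu$ nodes has a miniversal deformation whose base is smooth of relative dimension $4$ over $\bZ$ and whose fibres are expanded cubics. There are functions $a_1,\dots,a_\nu$, and for the planar type a function $b$, forming part of a coordinate system on the base, such that at non-smooth points the family has local equations
\begin{equation}\label{localV}
uv=a_i,\qquad uv=b,\qquad uvw=b,\qquad\text{or}\qquad uv=b,\ u'v'=a_i .
\end{equation}
The $i$-th node persists along $a_i=0$.
\end{Proposition}

\begin{proof}
We first construct a family with these local equations over a smooth $\bZ$-scheme $T$.

Let $V$ be nodal. By \ref{lattice} and \cite{De}, $\tS$ is the blowup of six distinct points $p_i\in\bP^2$, and its $(-2)$-curves come from $\nu$ of the collinearities $123$, $145$, $246$, $356$. Fix $p_1,p_2,p_5,p_6$ in standard position, and let $(p_3,p_4)$ vary in an open subset $T\subset\bP^2_\bZ\times\bP^2_\bZ$. The collinearities are independent linear conditions $a_i=0$. In the resulting family of smooth surfaces, blow up the $i$-th family of $(-2)$-curves, which lies over $a_i=0$, for each $i$. On a curve $E$ the normal bundle of the centre is an extension of $\cO$ by $\cO(-2)$. It is not split, because $E$ does not deform to first order transversally to $a_i=0$. So it is $\cO(-1)^2$, and the fibres of the blowup are expanded cubics.

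Let $V$ be planar. Consider the family
$$xyz=b\bigl(f_1(w,x)+f_2(w,y)+f_3(w,z)-2w^3\bigr),$$
where the $f_i$ are variable cubic forms, monic in $w$. We work \'etale locally near the point of the base where $b=0$ and the $f_i$ cut out the marked points. Near a marked point of multiplicity $m$ on $y=z=0$, we may split off the nondegenerate form $yz$; this is valid in all characteristics. The equation becomes $uv=b\,p(w)$, where $p$ is monic of degree $m$ and is congruent modulo $b$ to the corresponding factor of $f_1$. The other two double lines are treated in the same way.

It follows that $b$ and the coefficients of the polynomials $p$ are coordinates on the base. So we get a smooth scheme $T$ by adjoining the roots of the quadratic $p$'s. Over $T$ the local equations are $uv=bw$ and $uv=bw(w-a_i)$. In the second case blow up $(u,v,w,a_i)$. This produces $\Pi\cup\Pi'$, with two points of the form $uv=bw$. Then blow up $(u,v,b,w)$ at all points of this form. This produces the quadrics $F$. The standard charts give \eqref{localV}. The fibres are of planar type for $b=0$ and of nodal type for $b\ne0$.

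It remains to show that $\dim T^1(V)=4$ and that the Kodaira--Spencer map of $T$ is surjective. Indeed, a slice of $T$ is then miniversal. The double curves with a given parameter $a_i$ or $b$ are connected by links. The derivative of \eqref{localV} in this parameter is a section of $\cT^1$ that vanishes nowhere on these curves and is zero on the others. Hence these derivatives form a basis of $H^0(\cT^1)$.

Now let $(X,D)$ be a quadric with its diagonal, a quadric with two intersecting rulings, or a plane with two lines. Then $T_X(-D)$ is $\cO(1,-1)\oplus\cO(-1,1)$ or $T_{\bP^2}(-2)$, and so has no cohomology. Therefore $(X,D)$ is rigid, and each infinitesimal automorphism of $D$ extends uniquely to $X$.

In the nodal case it follows that the locally trivial deformations of $V$ are the deformations of $(\tS,\sum E)$. These are the motions of the six points that retain the collinearities, and they form a space of dimension $4-\nu$.

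In the planar case we use the automorphisms of the planes $P_i$ (before they are blown up), then those of the $\Pi,\Pi'$, and then those of the $F$, to trivialize all gluings. What is left is a deformation of each curve $P_i\cap P_j$ or $\Pi\cap\Pi'$ with its triple and quadruple points. Exactly $3-\nu$ of these curves have four such points, and the others have three. So the dimension is $3-\nu$.

In both cases all these deformations occur in $T$, and the total dimension is $4$.
\end{proof}

\begin{Review}\label{marking}
On a smooth fibre of the versal family, the lines of $V$ become the usual $27$ lines. A \emph{marking} of $V$ is a labelling $B_l$ of its lines by the line classes that respects intersection numbers.

For the nodal type, the blowdown $V\to\tS$ in the above family takes a line to its core plus some of the $(-2)$-curves meeting the core. So each node has a root $\pm\alpha$, and distinct nodes have orthogonal roots. The line $B_l$ passes through the node iff $l\cdot\alpha\neq0$, and changing its continuation there reflects $l$ in $\alpha$. The same holds for the planar type, as one sees by moving to $b\ne0$ with all $a_i=0$.
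\end{Review}

\begin{Lemma}\label{linesV}
Let $V$ be a marked expanded cubic.
\begin{enumerate}
\item Lines $B_l$, $B_m$ with different cores are disjoint if $l\cdot m=0$. If $l\cdot m=1$, they meet transversally at a single smooth point of $V$.
\item At a smooth point of $V$, either the union of the lines has at most two branches, or exactly three lines pass through the point and they form a triangle.
\item If a core $\Gamma$ passes through two nodes, exactly one line $N$ with another core meets $\Gamma$. The line $N$ passes through no node.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Different cores never meet a double curve at the same point. This is clear for the planar type. For the nodal type it holds because the six classes with $l\cdot\alpha=1$ are disjoint. So $B_l\cap B_m$ is finite, and its length is $l\cdot m$. At a singular point of $V$ the length would be at least $2$.

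(2) Lines with the same core coincide near any smooth point that they share. So by (1), three lines in three different branches form a triangle. A triangle is determined by two of its members.

(3) The lines containing $\Gamma$ have classes $l+i\alpha+j\beta$ with $i,j\in\{0,1\}$, where $l\cdot\alpha=l\cdot\beta=1$. So $N$ must complete $l$ and $l+\alpha+\beta$ to a triangle, and its class is $-K-2l-\alpha-\beta$. By \ref{lattice} this class is orthogonal to the roots of all nodes. Hence the corresponding line passes through no node, and it meets $B_l$ on $\Gamma$.
\end{proof}

\begin{Definition}
Let $X$ be a component of a surface with lines. Let $\partial X$ be the union of the double curves and the components of lines that lie on $X$; these will always be smooth rational curves. We call $X$ \emph{good} if
\begin{enumerate}
\item[(a)] each curve of $\partial X$ meets the others in at least three points, and
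\item[(b)] there is an open embedding $(f,g)\colon X\setminus\partial X\to(\bP^1\setminus\{0,1,\infty\})^2$.
\end{enumerate}
\end{Definition}

The basic example is a \emph{grid plane}: a plane with two lines, at least two chosen points on each of them away from their intersection, and all the lines joining these points. Here $f$ and $g$ are the projections from one chosen point on each line. Note that goodness is preserved if we blow up an ordinary point of multiplicity at least $3$ of $\partial X$ and add the exceptional curve to the boundary.

\begin{Lemma}\label{good}
Let $X$ be good. An automorphism or vector field of $X$ that preserves each curve of $\partial X$ is trivial. If $\partial X$ has normal crossings, $K_X+\partial X$ is ample.
\end{Lemma}

\begin{proof}
An automorphism or vector field as in the statement multiplies $f$ and $1-f$ by constants. So it acts trivially on $f$, and likewise on $g$. The divisor $K_X+\partial X$ is positive on boundary curves by (a). The logarithmic forms $d\log f_1\wedge d\log g_1$, with $f_1\in\{f,1-f\}$ and $g_1\in\{g,1-g\}$, embed $X\setminus\partial X$. So $K_X+\partial X$ is big and positive on all other curves, and Nakai's criterion applies.
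\end{proof}

\begin{Lemma}\label{goodV}
All components of an expanded cubic are good. A marked expanded cubic has trivial automorphism group scheme.
\end{Lemma}

\begin{proof}
The components $P_i,\Pi,\Pi'$ are blowups of grid planes. The boundary of $F$ has at least three rulings in each family. At most two of the six lines with $l\cdot\alpha=1$ have the same core, so cores meet $E$ in at least three points, and $Q$ is good.

For $\tS$, the six lines joining $p_1,p_2,p_5,p_6$ give (b). We check (a) for a core. By Lemma~\ref{linesV}(2), at most four lines with other cores meet it at any one point. If it passes through no node it is crossed by ten lines, and if it passes through one node it is crossed by five. If it passes through two nodes it is crossed by $N$. Counting its points on the double curves, we get at least three points in each case.

Finally, a component of $V$ is determined by the set of lines that have a curve on it, and two components share at most one double curve. So the last claim follows from Lemma~\ref{good}.
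\end{proof}

A \emph{cross-ratio of type I} is the cross-ratio of the points cut on a line by four pairwise disjoint lines. We use the following facts from \cite[Theorems 1.2, 1.5, Proposition 9.17]{HKT}; they go back to \cite{Na} in characteristic $0$. Over any $k$, these cross-ratios embed $Y_k$ in a product of projective lines. The closure $\oY_{\lc}$, Naruki's space, is smooth with simple normal crossing boundary. The boundary components form two $W(E_6)$-orbits: $36$ copies of $\oM_{0,6}$ and $40$ copies of $(\bP^1)^3$. Removing the latter from one of the former leaves the open set $U\subset\oM_{0,6}$ of six-tuples of points with no three equal.

\begin{Theorem}\label{naruki}
The stack $\oY$ of marked expanded cubics is a smooth projective scheme over $\bZ$. The cross-ratios of type I embed it in a product of projective lines, and identify each geometric fibre with Naruki's space.
\end{Theorem}

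\begin{proof}
By Proposition~\ref{versal} and Lemma~\ref{goodV}, $\oY$ is a smooth algebraic space of finite type over $\bZ$, and $\oY\setminus Y$ is a relative normal crossing divisor. If $u$ is a cross-ratio of type I, then $u$ and $1-u$ are units on $Y$. Locally both are Laurent monomials in the boundary equations, up to units, and this forces $u$ or $1/u$ to be regular. So the cross-ratios extend to $\oY$, and we get an equivariant morphism $\chi\colon\oY_k\to\oY_{\lc}$.

A marked surface of nodal type with a node $\alpha$ determines six labelled points on $E$. Projection from the node presents $\tS$ as the blowup of $\bP^2$ at these points on a conic, a repeated point being blown up twice along the conic. So such surfaces are in bijection with $U$. Surfaces of planar type with ordered planes and marked points are in bijection with $(\oM_{0,4})^3$. So the marked ones form $51840/6^4=40$ loci, each in bijection with $(\oM_{0,4})^3$. The closures of these $36+40$ loci are the boundary divisors of $\oY_k$.

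The cross-ratios of these configurations of points are among the cross-ratios of type I. It suffices to see this for a general member of each locus. There they can be read on a line, on its ruling in $Q$ or $F$. In $Q$ use four lines of the other ruling. In $F$ use the three lines of the other ruling and one line crossing the core. Thus $\chi$ is injective on each locus.

Still at a general member, take a line with a ruling in $Q$ or $F$, and four pairwise disjoint lines of which two meet this ruling and two meet the core. By \eqref{localV}, their cross-ratio is $a_1$, resp.\ $b$, times a unit. So $\chi$ is \'etale at the general point of each boundary divisor. Its Jacobian therefore vanishes nowhere, and $\chi$ is \'etale.

By equivariance $\chi$ is a bijection on boundary divisors, since neither of $36$, $40$ divides the other. Hence two boundary points with the same image lie in a common locus, and so are equal. Thus $\chi$ is an open immersion. By Zariski's main theorem the above bijections, which are birational morphisms, are isomorphisms. The $40$ planar loci are therefore complete, and they fill up the corresponding divisors of $\oY_{\lc}$. On each of the other loci $\chi$ is an injective morphism $U\to U$, and so is surjective by \cite{Ax}. Hence $\chi$ is an isomorphism.

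Over $\bZ$, the cross-ratio map is now a monomorphism, so $\oY$ is a separated scheme. It is flat over $\bZ$ with complete and geometrically connected fibres, so it is proper \cite[15.7.10]{EGA}.
\end{proof}

We write $\cV\to\oY$ for the universal family, and $D_\alpha$ for the divisor on which $\alpha$ is a node. A set of these divisors has a common point iff the roots are mutually orthogonal. Their intersection is then a closed stratum of $\oM_{0,6}$, and so is geometrically irreducible.

\section{Quadruple Lines: the Family $\cW$}\label{secW}

Fix orthogonal roots $\alpha,\beta$, and let $a,a'$ be local equations of $D_\alpha,D_\beta$. Let $l\cdot\alpha=l\cdot\beta=1$, and let $L_{ij}\subset\cV$ be the line of class $l+i\alpha+j\beta$, for $i,j\in\{0,1\}$. These four lines have common points only over $D_\alpha\cap D_\beta$. There they intersect in their common core $\Gamma$, which meets the double curves in two points $p_\alpha$, $p_\beta$.

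\begin{Lemma}\label{normalform}
Formally near any point of $\Gamma$, the space $\cV$ is the product of $L_{00}$ and a line with coordinate $x$, in such a way that $L_{00},L_{10},L_{01},L_{11}$ are given by
$$x=0,\qquad x=z,\qquad x=z',\qquad x=z+z'+zz'h$$
for functions $z,z',h$ on $L_{00}$. Here $z$ is a unit multiple of $a$, except at $p_\alpha$, where $yz=a$ is the local equation of the family of nodal curves $L_{00}$. The same holds for $z'$, $a'$, and $p_\beta$.
\end{Lemma}

\begin{proof}
By \eqref{localV} and Weierstrass preparation, we may write $L_{ij}$ as a graph $x=\phi_{ij}$, with $\phi_{00}=0$. The total space of $L_{00}$ is regular. By Lemma~\ref{linesV}(1) and \ref{marking}, the divisor $L_{10}|_{L_{00}}$ lies over $D_\alpha$, and over a general point of $D_\alpha$ it is supported on the core. It has multiplicity one, since the two continuations of the core into $Q$ are transverse. So $z=\phi_{10}$ is as stated, and likewise $z'=\phi_{01}$. The same argument shows that $z$ divides $\phi_{11}-\phi_{01}$ and $z'$ divides $\phi_{11}-\phi_{10}$. Hence $zz'$ divides $\phi_{11}-z-z'$.
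\end{proof}

\begin{Proposition}\label{Wab}
Let $\cW_{\alpha\beta}$ be the blowup of $\cV\times_{\oY}\oY_{\alpha\beta}$ along $\bigcap L_{ij}$. It is flat over $\oY_{\alpha\beta}$. The strict transforms of the $L_{ij}$ and the pullbacks of the other lines are relative Cartier divisors. On each fibre, the map $\pi\colon W\to V$ satisfies $R\pi_*\cO_W=\cO_V$.

Consider a point of the exceptional divisor of $\oY_{\alpha\beta}$, where by symmetry we may assume $r=a/a'\ne\infty$. To obtain $W$, blow up $p_\alpha$ and $p_\beta$ in the non-principal components of $V$, with exceptional curves $e_\alpha,e_\beta$, and add the following.
\begin{enumerate}
\item If $r\ne0$: a ruled surface $R\simeq\bF_1$, glued to $\Gamma$ along its negative section and to $e_\alpha,e_\beta$ along fibres.
\item If $r=0$: a ruled surface $R\simeq\bP^1\times\bP^1$, glued to $\Gamma$ along a horizontal ruling and to $e_\beta$ along a fibre, and a plane $H$, glued along two lines to $e_\alpha$ and to another fibre of $R$. There is a quadruple point over $p_\alpha$.
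\end{enumerate}
\end{Proposition}

\begin{proof}
We blow up the ideal $(x,z,z')$. At a point other than $p_\alpha$ we have $z=r\eta z'$. Here $\eta$ is a unit, except at $p_\beta$, where it restricts to a local coordinate on $\Gamma$. So the centre $x=z'=0$ and the ambient space are smooth over $\bZ$. With $X=x/z'$, the strict transforms are
\begin{equation}\label{eqR}
X=0,\qquad X=r\eta,\qquad X=1,\qquad X=1+r\eta(1+z'h).
\end{equation}
If $r\ne0$, the same computation applies at $p_\alpha$, with the roles of $\alpha$ and $\beta$ exchanged.

If $r=0$, the equation at $p_\alpha$ is $yz=rz'$, and we may take $z'=a'$. Put $(x,z,z')=\zeta\cdot(X,Z,Z')$. The blowup is given by $yZ=rZ'$, $\zeta Z'=a'$, and the strict transforms are
\begin{equation}\label{eqH}
X=0,\qquad X=Z,\qquad X=Z',\qquad X=Z+Z'+\zeta ZZ'h.
\end{equation}
The fibre is $yZ=\zeta Z'=0$, with new components $R=\{\zeta=Z=0\}$ and $H=\{\zeta=y=0\}$.

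These equations give flatness and the claim about the lines. Locally the blowup is a birational map of normal toric schemes, so it satisfies $R\pi_*\cO=\cO$. By flatness this passes to the fibres. The four lines give sections of $R$ disjoint from $\Gamma$. If $r\neq0$, then $L_{00}$ and $L_{10}$ meet on $R$ exactly once, transversally, over $p_\beta$. If $r=0$, then $L_{00}$ and $L_{01}$ are disjoint on $R$. This identifies $R$.
\end{proof}

By Lemma~\ref{linesV}(3), the centres $\bigcap L_{ij}\subset\cV$ for different pairs $\{\alpha,\beta\}$ are disjoint. So the pullbacks of the $\cW_{\alpha\beta}$ to $\hY$ glue to a flat family
$$\cW\to\cV\times_{\oY}\hY\to\hY$$
with $27$ relative Cartier divisors, which we again call lines.

\begin{Corollary}\label{linesW}
Let $W$ be a geometric fibre of $\cW$.
\begin{enumerate}
\item A curve on $W$, or a singular point of $W$, lies on at most two lines.
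\item If $l\cdot m=1$, then $B_l$ and $B_m$ meet transversally at a single smooth point.
\item If $l\cdot m=0$, then near any common point $B_l$ and $B_m$ either coincide or have the form $x=0$ and $x=z$ on the surface $yz=0$.
\item Lemma~\ref{linesV}(2) holds for $W$.
\item All components of $W$ are good, and each contains a component of a line.
\item $H^0(N_{B_l/W})=0$ for each $l$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Parts (1) and (3) follow from Lemma~\ref{linesV}, \eqref{eqR}, and \eqref{eqH}. These also show that lines with $l\cdot m=1$ have no common component. Then (2) and (4) follow as in Lemma~\ref{linesV}.

The old components remain good, and $H$ is a grid plane by \eqref{eqH}. The boundary of $R$ contains three fibres, namely two double curves and a component of $N$. If $r=0$, it also contains three horizontal rulings. If $r\ne0$, then $R$ is a grid plane with one more line $N$ through the intersection of its two double lines, blown up at that point. Also, any principal component that contains $\Gamma$ contains the core of $N$. This gives (5).

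The normal bundle of $L_{ij}$ has degree $-1$ on the two old components meeting $e_\alpha$ and $e_\beta$, and degree $0$ on any components beyond them. Between them it has degree $1$, or degrees $0$ and $1$. So it has no sections. The other lines are pulled back from $V$, and their normal bundles have the same cohomology as on $V$.
\end{proof}

\section{Separation of Lines: the Family $\cS$}\label{secS}

For two points on a curve, the following construction is Knudsen's stabilization \cite{Kn}.

\begin{Definition}
Let $B_1,\dots,B_n$ be effective Cartier divisors on $X$, with local equations $f_i$, and let $2\le m\le n$. The \emph{separation} of $B_1,\dots,B_m$ is the map $\pi\colon X'\to X$ given locally by
$$X'=\{f_iT_j=f_jT_i\mid i,j\le m\}\subset X\times\bP^{m-1}.$$
We put $B_i'=\{T_i=0\}$ for $i\le m$, and $B_j'=\pi^{-1}(B_j)$ for $j>m$.
\end{Definition}

\begin{Lemma}\label{sep}
Let $X$ be a proper Cohen--Macaulay $k$-scheme of pure dimension $d$, and let $Z=B_1\cap\dots\cap B_m$. Assume that $\dim Z\le d-m+1$, and that $\dim(Z\cap B_j)\le d-m$ for $j>m$. Then $X'$ is Cohen--Macaulay of pure dimension $d$, and all the $B_i'$ are Cartier divisors. Separation takes flat families with such fibres to flat families, and it induces an isomorphism
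$$\Def(X,B_1,\dots,B_n)\simeq\Def(X',B'_1,\dots,B'_n).$$
\end{Lemma}

\begin{proof}
The hypotheses give $\dim X'\le d$ and $\dim B_i'\le d-1$. Locally $X'$ is cut out in $X\times\bP^{m-1}$ by $m-1$ equations, so these form a regular sequence. This proves everything but the last claim. It also shows that $\pi$ is locally a Tor-independent base change of the blowup of the origin in $\bA^m$. Hence, in families as well,
$$R\pi_*\cO_{X'}=\cO_X,\qquad R\pi_*\cO_{X'}(-1)=\cO_X\cdot e,\quad\text{where } e=f_i/T_i.$$

We construct the inverse map. A deformation $(X'_A,B'_{i,A})$ contracts to a deformation $X_A$ of $X$. Work over a small affine open subset of $X$. There $H^1(\cO_{X'})=0$, so a line bundle on $X'_A$ is determined by its restriction to $X'$. For $j>m$ it follows that $B'_{j,A}$ is principal, and so is pulled back from $X_A$. For $i\le m$ it follows that the $B'_{i,A}$ are cut out by sections $T_i$ of a single line bundle $\cL$.

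The section $e$ lifts to a generator $e_A$ of $\pi_*\cL^{-1}$. The functions $f_{i,A}=e_AT_i$ define deformations $B_{i,A}\subset X_A$, which do not depend on the choices. The $T_i$ define a map from $X'_A$ to the separation of the $B_{i,A}$, and these local maps glue. The map is an isomorphism, since both sides are flat and it is an isomorphism on the closed fibre.
\end{proof}

Let $(\cS,\cB)$ be obtained from $\cW$ by separating, one after another, the $216$ pairs of lines with $l\cdot m=0$, and then the $45$ triangles.

\begin{Proposition}\label{stable}
Lemma~\ref{sep} applies at each step. The result $(\cS,\cB)\to\hY$ is a flat family of stable pairs with stable toric singularities, equal to the universal family over $Y^6_\times$. Its geometric fibres have trivial automorphism group schemes.
\end{Proposition}

\begin{proof}
Over $Y^6_\times$ nothing has been modified. We describe the effect on a fibre $W$, using Corollary~\ref{linesW}.

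Where two lines coincide, with equation $x=0$, their separation is $x(T_1-T_2)=0$. So for each common component $C$ we add a surface $C\times\bP^1$. It is glued along the section $T_1=T_2$, and the two lines become the sections $T_1=0$ and $T_2=0$. If the common curve crosses a double curve, we get a quadruple point. At a point with lines $x=0$ and $x=z$ on $yz=0$, put $t=1-T_2/T_1$. Then $z=xt$, so the component $y=0$ is blown up, and we get the triple point $xyt=0$.

Any other line that meets $C$ crosses it transversally at a smooth point of $W$, and acquires a fibre of $C\times\bP^1$. If it coincides there with a second line, the later separation of that pair adds a further $\bP^1\times\bP^1$ along this fibre.

After the pairs have been separated, three lines meet only at the ordinary triple points of Corollary~\ref{linesW}(4). Separating the triangle blows up such a point and adds a plane. The double curve and the three lines on this plane are in general position.

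So the hypotheses of Lemma~\ref{sep} hold at each step. The final surface $S$ has only the singularities of \ref{defs}. The curve $B$ is reduced and nodal, and it meets the singular locus of $S$ only in transversal crossings of double curves. These are stable toric singularities, and in particular are semi log canonical.

The old components remain good. Each component $C\times\bP^1$ is good, because its boundary has three sections and at least three fibres. The conclusions of Lemma~\ref{good} hold also for a plane with four general lines. So $\omega_S(B)$ is ample, and $(S,B)$ has no infinitesimal automorphisms.

By adjunction, each $B_l$ is a stable curve of genus $0$, with the ten marked points cut by the other lines. So an automorphism $\varphi$ of $(S,B)$ fixes $B$ pointwise. Each new component contains a curve of $B$, and all but at most one of its double curves meet $B$. Hence $\varphi$ preserves this component and each of its boundary curves, and is the identity on it. Thus $\varphi$ descends to an automorphism of $W$ that fixes the lines pointwise. It preserves each component of $W$ by Corollary~\ref{linesW}(5). It preserves each double curve, since two components of $W$ share at most one. So $\varphi$ is trivial by Lemma~\ref{good}.
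\end{proof}

\section{$\hY$ is Open in the Moduli Stack}\label{secopen}

Fix a geometric point $p\in\hY(k)$, with fibres $S\to W\to V$. Let $\hY_p$ be the functor of deformations of the point $p$, on Artin local rings with residue field $k$.

\begin{Proposition}\label{etale}
The map $\hY_p\to\Def(S,B)$ is an isomorphism.
\end{Proposition}

\begin{proof}
By Lemma~\ref{sep} it suffices to prove this for the map $\kappa\colon\hY_p\to\Def(W,B)$. Both functors are pro-representable, the second by Proposition~\ref{stable}. We construct a left inverse $\rho$ of $\kappa$ and show that $\rho$ is injective on tangent spaces. Then $\rho$ is a closed immersion with a section, and so an isomorphism.

\emph{Construction of $\rho$.} A deformation $(W_A,B_A)$ contracts to a deformation $V_A$ of $V$. By Theorem~\ref{naruki} this is an $A$-point of $\oY$. Each line of $W$ maps to the corresponding line of $V$ with $R\pi_*\cO=\cO$. So each line of $W_A$ contracts to a flat deformation of that line in $V_A$, and there is only one such deformation.

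We must lift the $A$-point to $\oY_{\alpha\beta}$ for each pair of nodes $\alpha,\beta$. Suppose that $r(p)\ne\infty$. By Lemma~\ref{normalform}, $x$ restricts to a local coordinate on the line $N\subset\cV$ at its intersection with $\Gamma$. After multiplying $a$ and $a'$ by units, we may assume that $L_{00},L_{10},L_{01}$ meet $N$ in the sections $x=0$, $x=a$, $x=a'$.

On $W$, the line $N$ has acquired a fibre of $R$, on which $L_{00}$ and $L_{01}$ cut distinct points. Near this fibre, $N\subset W$ is thus the separation of these two points of $N\subset V$. By Lemma~\ref{sep} with $d=1$, the same is true over $A$. So $N_A\subset W_A$ has a canonical chart with a coordinate $X$ such that $x=a'X$. The section cut by $L_{10}$ lies in this chart, and its coordinate $r\in A$ satisfies $a=ra'$. This is the required lift. For the family $\cW_{\alpha\beta}$ the construction returns the function $a/a'$, so $\rho\kappa$ is the identity.

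\emph{Tangent spaces.} Let $q$ be the number of pairs of nodes, so that the fibre of $\hY\to\oY$ through $p$ is $(\bP^1)^q$. By Corollary~\ref{linesW}(6), the tangent space of $\Def(W,B)$ injects into $T^1(W)$. Let $K$ be the kernel of the contraction map $T^1(W)\to T^1(V)$. It contains the kernel of $d\rho$. It also contains the image under $d\kappa$ of the tangent space of $(\bP^1)^q$, which has dimension $q$ and on which $d\rho$ is injective. So it suffices to prove that $\dim K\le q$.

Let $q_0$ be the number of pairs with $r\in\{0,\infty\}$. We first show that the image of $K$ in $H^0(\cT^1_W)$ has dimension at most $q_0$. A section in this image vanishes on the old double curves, since $W\to V$ is an isomorphism at their generic points. By \ref{defs} and Proposition~\ref{Wab}, the degrees of $\cT^1_W$ on the new double curves are as follows:
$$
\begin{array}{c|cccc}
 &\Gamma&e_\beta&e_\alpha&R\cap H\\ \hline
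r\ne0,\infty&-1-1+2=0&-1+0+1=0&-1+0+1=0& \\
r=0&-1+0+1=0&-1+0+1=0&-1+1=0&0+1=1
\end{array}
$$
In both cases $\Gamma$ and $e_\beta$ are linked to an old double curve, and $e_\alpha$ is linked to $\Gamma$. So the section vanishes on all three. If $r=0$, the curve $R\cap H$ is linked to an old double curve at the quadruple point. The section vanishes at that point, which leaves a space of dimension one.

Next we show that the locally trivial deformations in $K$ form a space of dimension at most $q-q_0$. Let $W_A$ be one of them, so that $V_A$ is trivial. Each curve $\Gamma$ is a $(-1)$-curve on a principal component, so it does not move. The points blown up on the other components of $V_A$ are its intersections with the double curves, since the triple and quadruple points of $W$ persist. So the union of the old components is deformed trivially, together with the curves $\Gamma,e_\alpha,e_\beta$. The surfaces $R$ and $H$, with their double curves, are rigid. Only the gluings along the new double curves can vary.

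A first order change of gluing is a vector field on a new double curve that vanishes at its triple and quadruple points. These form a space of dimension $1$ for $\Gamma$, and of dimension $2$ for each of the other curves. We must divide by the vector fields on $R$ and $H$ tangent to the double curves.
\begin{itemize}
\item If $r\ne0,\infty$, there are $5$ gluing parameters. The vector fields on $R$ are those of a plane with two lines. They form a space of dimension $4$, and none but zero vanishes on both lines. One parameter remains.
\item If $r=0$, there are $7$ gluing parameters. The vector fields on $R$ and on $H$ form spaces of dimensions $3$ and $4$. Suppose that a pair of them changes no gluing. The field on $R$ vanishes on $\Gamma$ and $e_\beta$, so it is zero. Then the field on $H$ vanishes on both double lines, so it is zero. No parameter remains.
\end{itemize}
Hence $\dim K\le q_0+(q-q_0)=q$.
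\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The family is given by Proposition~\ref{stable}. The map $\hY\to\cM$ is \'etale by Proposition~\ref{etale}, and the points of its image have no automorphisms. To prove that it is an open immersion, it remains to show that $(S,B)$ determines $p$.

Each $\cB_l$ is a family of stable pointed curves of genus $0$. So the cross-ratio of any four of its marked points is a morphism $u\colon\hY\to\bP^1$, whose value at $p$ depends only on $(S,B)$. Suppose that $u$ is of type I. On the closure of $Y$ it is pulled back from $\oY$. This closure meets each fibre $(\bP^1)^q$ of $\hY\to\oY$ in a subset that surjects onto every factor, and $u$ is constant on that subset. A morphism $(\bP^1)^q\to\bP^1$ factors through one of the projections, so $u$ is constant on the whole fibre. By Theorem~\ref{naruki}, $(S,B)$ therefore determines the image of $p$ in $\oY$.

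It also determines each coordinate $r$ on the fibre. Indeed, take the points cut on $N$ by $L_{00}$, $L_{01}$, $L_{10}$, and any line other than the $L_{ij}$. They project to the points $0,1,r,\infty$ of the component of $N$ that lies on $R$.

Finally, if $\ch k=0$ then $\ocM$ is separated \cite{Ko}. Since $\hY_k$ is complete and connected, it is a connected component.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{components} and Corollary~\ref{cor}]
Near a point of $\oY$ on exactly $\nu$ of the $D_\alpha$, their equations $a_i$ give a smooth map $\oY\to\bA^\nu$. The scheme $\hY$ is the pullback of
$$Z_\nu=\{a_it_{ij}=a_js_{ij}\mid i<j\}\subset\bA^\nu\times(\bP^1)^{\binom\nu2}.$$
The following argument applies both over $\bZ$ and over a field. At a given point of $Z_\nu$, orient each pair of indices so that the corresponding ratio is finite. Every tournament has a Hamiltonian path, so after renumbering we may assume that all the $r_i=s_{i,i+1}/t_{i,i+1}$ are finite. Then $a_i=m_ia_\nu$, where $m_i=r_i\cdots r_{\nu-1}$ and $m_\nu=1$. The remaining equations generate the ideal $a_\nu I$, with $I=(m_it_{ij}-m_js_{ij})$.

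The ideal $I$ defines an open subset of $Z_{\nu-1}\times\bA^1$, with $a_\nu$ the coordinate on the last factor. So $a_\nu I=(a_\nu)\cap I$. By induction $Z_\nu$ is reduced, and flat over $\bZ$.

In the same chart, the closure of $\{\prod a_i\ne0\}$ is the affine space with coordinates $r_1,\dots,r_{\nu-1},a_\nu$, and its boundary is the union of the coordinate hyperplanes. These are the charts of the barycentric subdivision of the octant. So $\oY_{\sts}$ is smooth with simple normal crossing boundary, and for $\ch k\ne2$ its fibre is the modification of Naruki's space constructed in \cite[\S10]{HKT}.

Over the locus where exactly $\nu$ given divisors $D_\alpha$ meet, $\hY_k$ is a $(\bP^1)^{\binom\nu2}$-bundle. For $\nu\le2$ this bundle lies in the closure of $Y$. For $\nu=3$ it has dimension $4$, and its closure is a $(\bP^1)^3$-bundle over the complete rational curve in which the three divisors meet. For $\nu=4$ it is $(\bP^1)^6$. The numbers of these loci are given in \ref{lattice}. The components with $\nu=3,4$ cover exactly the points lying over at least three of the $D_\alpha$. Together with Theorem~\ref{main}, this also proves the corollary.
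\end{proof}

\section{Del Pezzo Surfaces of Degree $2$ and $1$}\label{seclow}

In this section $\ch k=0$.

\begin{proof}[Proof of Theorem~\ref{sharp}(1)]
For a general cubic form $G$, the equation
$$w^2=(x^2-tz^2)^2+yG(x,y,z)$$
defines a smooth family of del Pezzo surfaces of degree $2$ over $k[[t]]$. The two lines $L,L'$ over $y=0$ intersect in the scheme $x^2=tz^2$. For $n=8$, blow up a general section. We get an arc in $Y^n$ along which the discriminant of $L\cap L'$ vanishes to order one. After changing the arc to higher order, we may assume that its generic point lies in any given dense open subset.

If there were a family as in the theorem, the generic fibre would extend to a family $(\cS,\cB)$ of stable pairs over $k[[t]]$. By inversion of adjunction, $(\cS,\cB+\operatorname{div}t)$ would be log canonical \cite[Chapter 2]{Ko}. Let $\Sigma$ be the normalization of the closure of $L\cap L'$. By adjunction, first to the normalized closure of $L$ and then to $\Sigma$, the pair $(\Sigma,\operatorname{div}t)$ would be log canonical. But $t$ vanishes to order $2$ on $\Sigma$.
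\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(2)]
A del Pezzo surface of degree $2$ is a double plane branched along a smooth quartic $C$, and its lines lie over the bitangents. Two lines can be tangent only over a hyperflex, and at most four lines pass through a point.

Points on four lines correspond to involutions of $C$ \cite{Ku}. We recall the argument, because we need it over Artin rings. Put the image of the point at $(0:0:1)$, and write $C$ as $z^4+f_2z^2+f_3z+f_4=0$, with $f_i$ binary forms. On a bitangent through this point the equation is a square, so $f_3$ vanishes there. Four such bitangents force $f_3=0$, and then $z\mapsto-z$ is an involution. Conversely, if $f_3=0$, the roots of $f_2^2-4f_4$ give four such bitangents. So in the deformation space of $C$, the subscheme where the four lines remain concurrent is the fixed locus of the involution.

Let $C$ be a general quartic with an action of the symmetric group $S_3$. Its automorphism group is $S_3$ \cite[\S6.5]{Do}. It has no hyperflexes, since it specializes to the Klein quartic. The representation $H^0(2K_C)=\operatorname{Sym}^2H^0(K_C)$ is the sum of two trivial and two standard representations. So in suitable formal coordinates the fixed loci of the three involutions have ideals
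$$(x_1,x_2),\qquad(y_1,y_2),\qquad(x_1+y_1,\,x_2+y_2).$$
Choose a marking, and let $T$ be the blowup of a small neighbourhood of the corresponding point of $Y^7$ along the product of the ideals of these three loci. In the chart $x_2=\lambda x_1$, $y_2=\mu y_1$, the third ideal becomes $(u,\,x_1(\lambda-\mu))$, where $u=x_1+y_1$. So $T$ has a normal singular point with equation $x_1(\lambda-\mu)=uv$.

Near a point on four lines, write their equations as $x$, $y$, $g_1-e_1$, $g_2-e_2$, where $g_i\in(x,y)$ and $e_1,e_2$ are functions on the base. Over $T$ the ideal $(e_1,e_2)$ becomes principal, say equal to $(e)$. Blow up $(x,y,e)$. This is flat over $T$. It adds to the fibre a plane with four lines, which are not concurrent and which meet the double curve at distinct points. Then separate all remaining triples of concurrent lines. The principal component is good. The boundary of each new plane consists of four or five lines with at most one triple point, which has been blown up. So, as in Proposition~\ref{stable}, we get a family of stable pairs over $T$.

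A fibre determines the marked del Pezzo surface, by its principal component. It also determines each ratio $(e_1:e_2)$, by the cross-ratio of the four points on the line $x=0$ of the new plane. So the map from $T$ to the closure of $Y^7_\times$ is injective and birational. By Zariski's main theorem, the normal locus of $T$ is open in the normalization of the closure, which is therefore singular.
\end{proof}

\end{document}
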